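# Boundary form factors of the $SU(n)$ invariant massive Thirring model: convergent integrals and the annihilation pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct solutions of the boundary form factor equations of the $SU(n)$ invariant massive Thirring model, including the residue equation at the annihilation pole, for all $n$ and all particle numbers. The boundary conditions on the two sides of the operator may differ. The solutions are nested Barnes integrals of Euler Gamma functions. We prove that they converge, locate their poles, and show that every nonzero dominant weight gives an infinite dimensional space of solutions.

## 1 Introduction

An integrable field theory on a half line is specified by a factorized $S$-matrix and a solution $K$ of the boundary Yang–Baxter equation [GZ]. Its matrix elements obey difference equations, now called boundary qKZ equations [Ch, JKKMW]. Free field formulae exist for the sine-Gordon model [HSWY], the $SU(2)$ Thirring model [FKQ] and the Smirnov–Fateev model [La]. Kojima [K] treated the $SU(n)$ Thirring model and obtained integrals of products of triple Gamma functions. That paper does not examine their convergence or their residues, and its operators commute with the particle operators only up to a non-constant factor.

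The equations for a local boundary operator were derived by Bajnok, Palla and Takács [BPT]; for operators changing the boundary condition see [LS, BH]. They include a residue equation, which links different particle numbers and expresses locality. Explicit solutions are known for diagonal scattering, for example [HLB], and the non-diagonal case is posed as a problem in [BPT]. For the difference equations alone, Reshetikhin, Stokman and Vlaar [RSV] constructed a basis of integral solutions for quantum affine $sl_2$ and asked for other $R$-matrices. Special solutions appear in [Mi, KQ, Ta], and lattice sums of Bethe vectors in [Ka]. To our knowledge, no convergent formula has been proved to satisfy the residue equation of the $SU(n)$ model with a boundary.

We give such formulae for every $n\ge2$. They cover all reflection matrices of [K], as well as operators that change the boundary parameter and the pattern of symmetry breaking. The precise statement is the Theorem at the end of Section 4. The residue is computed by first deforming the coupling $1/n$, so that only one pinching occurs, and then passing to the limit.

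Several ingredients are adapted from earlier work. The nesting and the labelling of operators by polynomials follow the bulk construction of Babujian, Foerster and Karowski [BFK]. The weight functions are of the kind used in [TV, Mi], and the operators $\sigma_i$ come from the Hecke algebra form of the equations [Ch]. The symmetrization $t\to-t$ is that of [K]. The pole analysis is modelled on that of Rains for elliptic integrals [R].

Section 2 states the equations. Section 3 studies the nested integrals at a general coupling, and Section 4 builds the form factors from them. Two appendices contain the identities for the scalar factors and the crossing relation.

## 2 Formulation

This section fixes the scattering data and the equations to be solved.

### 2.1 Model

Let $V=\oplus_{j=0}^{n-1}\mathbb Cv_j$ and $h=1/n$. We write $z=\beta/2\pi i$ for a rapidity $\beta$. A double sign denotes a product, as in $\Gamma(a\pm x)=\Gamma(a+x)\Gamma(a-x)$. With $P_i$ the permutation of the factors $i,i+1$ of $V^{\otimes N}$, the $S$-matrix in braid form is
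$$
\check S_i(x)=s(x)\frac{xP_i-h}{x-h},\qquad s(x)=\frac{\Gamma(1-h+x)\Gamma(-x)}{\Gamma(1-h-x)\Gamma(x)}.\tag{2.1}
$$
A boundary condition is a pair $(p,\nu)$ with $1\le p\le n$ and $\nu\in\mathbb C$. Let $Ev_j=v_j$ for $j<p$ and $Ev_j=-v_j$ for $j\ge p$. The reflection matrix is
$$
K(z)=k(z)\frac{\nu+zE}{\nu+z},\qquad
k(z)=k_0(z)\frac{\Gamma(\nu-z)\Gamma(\nu+1-ph+z)}{\Gamma(\nu+z)\Gamma(\nu+1-ph-z)},\qquad
k_0(z)=\frac{\Gamma(z)\Gamma(\frac{1-h}2-z)}{\Gamma(-z)\Gamma(\frac{1-h}2+z)}.\tag{2.2}
$$
This is the matrix of [K] with $\mu=2\pi i\nu$ and $(L,M)=(p,n)$, or $(L,M)=(0,n)$ if $p=n$. The other $(L,M)$ are treated in Note 1.

The antiparticles reflect with
$$
\bar K(w)=\bar k(w)\frac{\bar\nu+wE}{\bar\nu+w},\qquad \bar\nu=ph-\tfrac12-\nu,\qquad
\bar k(w)=k_0(w)\frac{\Gamma(\nu+\frac12+w)\Gamma(\nu+\frac32-ph-w)}{\Gamma(\nu+\frac12-w)\Gamma(\nu+\frac32-ph+w)}.\tag{2.3}
$$
Indeed, for $\omega=v_0\wedge\dots\wedge v_{n-1}\in V^{\otimes n}$, Appendix B proves the boundary crossing relation
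$$
\check S_{n-1}(2u+h)\cdots\check S_1(2u+(n-1)h)\,\bar K_1(-u-\tfrac12)\,\omega=K_n(u)\,\omega.\tag{2.4}
$$

### 2.2 Form factor equations

Consider an operator between the boundary conditions $(p,\nu)$ and $(p',\nu')$. Primes refer to the second one. Its form factors are meromorphic functions $f_N(z_1,\dots,z_N)\in V^{\otimes N}$ satisfying
$$
f_N(\dots,z_i,z_{i+1},\dots)=\check S_i(z_i-z_{i+1})f_N(\dots,z_{i+1},z_i,\dots),\tag{I}
$$
$$
f_N(\dots,-z_N)=K_N(z_N)f_N(\dots,z_N),\tag{II}
$$
$$
f_N(\tfrac12+w,z_2,\dots)=\bar K'_1(w)f_N(\tfrac12-w,z_2,\dots).\tag{III}
$$
Put $\epsilon_k=z_k-z_{k+1}-h$ for $1\le k<n$, $u=z_n$ and $y=(y_1,\dots,y_{N-n})$. The residue equation is
$$
\operatorname*{Res}_{\epsilon_{n-1}=0}\cdots\operatorname*{Res}_{\epsilon_1=0}f_N(z_1,\dots,z_n,y)=(1-T(u))\,\omega\otimes f_{N-n}(y),\tag{IV}
$$
$$
T(u)=\check S_n(u-y_1)\cdots\check S_{N-1}(u-y_{N-n})\,K_N(-u)\,\check S_{N-1}(u+y_{N-n})\cdots\check S_n(u+y_1)\,K'_n(u).
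$$
As in [BFK], the first $n-2$ residues bind $n-1$ particles into an antiparticle at $u+\frac12$, and the last one is the annihilation pole. A constant in front of the right side can be absorbed into the $f_N$. These are the matrix versions of the corresponding equations of [BPT, BH].

## 3 Nested Integrals

Here we solve (I)–(III) without their scalar factors. Throughout this section $h$ is a variable in a small disc $\mathcal U$ around $1/n$.

### 3.1 Definition

Put
$$
\varphi_0(x)=\Gamma(-\tfrac h2\pm x),\qquad \varphi(x)=\Gamma(x-\tfrac h2)\Gamma(1-x-\tfrac h2)=-(x+\tfrac h2)\varphi_0(x),
$$
$$
\chi(x)=\Gamma(x-h)\Gamma(1-x-h),\qquad \psi(x)=\frac{\sin\pi x}{\pi\chi(x)}.
$$
The functions $\varphi,\chi,\psi$ are invariant under $x\to1-x$, and
$$
\psi(x)\,\varphi(x+\tfrac h2)\,\varphi(x-\tfrac h2)=1.\tag{3.1}
$$
For $1\le l\le n-1$ put
$$
b_l(t)=\hat b_l(t)\sin2\pi t,\qquad
\hat b_l(t)=\frac{\Gamma(1+\nu'-\frac{lh}2\pm t)^{\delta_{l,p'}}}{\big[\Gamma(\nu-\frac{lh}2+t)\Gamma(1+\nu-\frac{lh}2-t)\big]^{\delta_{l,p}}}.
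$$

Let $\lambda_0\ge\dots\ge\lambda_{n-1}\ge0$ be integers. There are $m_l=\lambda_l+\dots+\lambda_{n-1}$ variables of level $l$, with $m_n=0$. Let $W=W_0\cdots W_{n-1}$, where $W_l$ is a symmetric polynomial in $\cos2\pi(\cdot)$ of the variables of level $l$, of degree at most $d_l$ in each. We require
$$
d_l\le\lambda_{l-1}-\lambda_l\qquad(1\le l\le n-1).\tag{3.2}
$$
Everything below extends by linearity to sums of such products.

We define $g_l(z)\in V^{\otimes m_l}$ by descending induction, starting from $g_n=1$. Write $N=m_l$ and $M=m_{l+1}$. The component $(j_1,\dots,j_N)$ is zero unless each index $j\ge l$ occurs exactly $\lambda_j$ times. In that case let $I=\{i:j_i>l\}=\{i_1<\dots<i_M\}$ and
$$
g_l(z)_{j_1\dots j_N}=W_l(z)\int\prod_{a=1}^M\frac{dt_a}{2\pi i}\,b_{l+1}(t_a)\prod_{a<b}\psi(t_a\pm t_b)\;\mathcal K_I(t|z)\;g_{l+1}(t)_{j_{i_1}\dots j_{i_M}},\tag{3.3}
$$
$$
\mathcal K_I=\prod_{a=1}^M(-1)^{i_a}\varphi_0(t_a-z_{i_a})\prod_{j<i_a}\varphi(z_j-t_a)\prod_{j>i_a}\varphi(t_a-z_j)\prod_{j=1}^N\varphi(t_a+z_j).
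$$
Each $t_a$ runs from $-i\infty$ to $i\infty$ within a vertical strip. The poles of factors $\Gamma(t_a+\cdots)$ lie to its left and those of factors $\Gamma(-t_a+\cdots)$ to its right. Formula (3.6) below shows that this rule is meaningful for generic parameters. Elsewhere $g_l$ is defined by continuation.

We shall also use $\mathcal K_I=(-1)^{M(N+1)}\Phi\,U_I$, where
$$
\Phi=\prod_{a,j}\varphi_0(t_a\pm z_j),\qquad
U_I=\prod_a\ \prod_{j=1}^N(z_j+t_a+\tfrac h2)\prod_{j<i_a}(z_j-t_a+\tfrac h2)\prod_{j>i_a}(z_j-t_a-\tfrac h2).\tag{3.4}
$$
The function $\Phi$ is symmetric and even in the $z_j$, and also in the $t_a$.

### 3.2 Convergence and poles

Let $X(z)=\prod_{i<j}\chi(z_i\pm z_j)$ and $A_l=1+\nu'-p'h+lh/2$. Let $Y_l(z)=\prod_j\Gamma(A_l\pm z_j)$ if $l<p'<n$, and $Y_l=1$ otherwise. We prove by descending induction that
$$
g_l=X\,Y_l\,Q_l,\qquad Q_l\ \text{entire in }(z,\nu,\nu')\text{ and holomorphic in }h\in\mathcal U,\tag{3.5}
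$$
together with a growth estimate. Both are clear when $M=0$.

By (3.5) at level $l+1$, the integrand of (3.3) is
$$
\prod_{a,r}\Gamma(\xi_r\pm t_a)\prod_a\sin2\pi t_a\prod_{a<b}\sin\pi(t_a\pm t_b)\cdot U_I\cdot(\text{entire function}).\tag{3.6}
$$
The $\xi_r$ are the numbers $-\frac h2+z_j$ and $-\frac h2-z_j$, together with $A_{l+1}$ if $l<p'<n$. Hence a single contour serves for all $t_a$, provided that no $\xi_r+\xi_s$ lies in $\mathbb Z_{\le0}$.

**Growth.** For $s>0$ let $k_i(s)$ count the variables of level $i$ whose imaginary part exceeds $s$ in modulus. We say that a function has *order* $e(k)$ if, for each $\eta>0$, it is bounded by
$$
C\exp\Big(2\pi\int_0^\infty e(k(s))\,ds+\eta\sum|\operatorname{Im}(\text{variables})|\Big).
$$
Here $C$ is uniform as long as the real parts and $\nu,\nu'$ stay bounded and the point keeps a fixed distance from finitely many hyperplanes. For an entire function the last proviso can be dropped. To see this, apply the maximum principle on a disc of radius at most $1$, in a fixed generic complex direction, whose boundary keeps away from the hyperplanes. Stirling's formula bounds $X$ and $Y_{l+1}$ from both sides. So an order for $g_{l+1}$ bounds $Q_{l+1}$ everywhere.

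Up to powers, Stirling's formula gives the following sizes.

- A pair $(t_a,z_j)$ in $\mathcal K_I$ contributes $\exp(-2\pi\max(|\operatorname{Im}t_a|,|\operatorname{Im}z_j|))$.
- The factor $\psi(t_a\pm t_b)$ contributes $\exp(4\pi\max(|\operatorname{Im}t_a|,|\operatorname{Im}t_b|))$.
- The factor $b_i(t)$ contributes $\exp(\pi(2+\delta_{i,p}-\delta_{i,p'})|\operatorname{Im}t|)$.

Counting the pairs with at least one member above height $s$ leads to
$$
\mathcal E_l=d_lk_l+\sum_{i>l}\Big[-(m_{i-1}k_i+m_ik_{i-1}-k_{i-1}k_i)+(2m_ik_i-k_i^2-k_i)+\Big(1+d_i+\frac{\delta_{i,p}-\delta_{i,p'}}2\Big)k_i\Big].
$$
Let $e_l(k_l)$ be the maximum of $\mathcal E_l$ over the integers $0\le k_i\le m_i$, $i>l$. The growth estimate is that $g_l$ has order $e_l$.

If $k_l=0$, then with $k_n=0$,
$$
\mathcal E_l=-\frac12\sum_{i=l}^{n-1}(k_i-k_{i+1})^2+\sum_{i>l}\Big(d_i-\lambda_{i-1}+\lambda_i+\frac{\delta_{i,p}-\delta_{i,p'}}2\Big)k_i\ \le\ -\frac12\max_ik_i.\tag{3.7}
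$$
We used (3.2) and $\sum(k_i-k_{i+1})^2\ge\sum|k_i-k_{i+1}|\ge2\max k_i$.

Keep the point away from the hyperplanes on which a sum or difference of the $\xi_r$ is an integer. The contour can then be taken as a vertical line plus a bounded number of small circles, all at a fixed distance from the poles. By (3.7) and the estimate for $g_{l+1}$, the integrand is bounded, apart from the factors with $\eta$, by
$$
C\exp\Big(2\pi\int_0^\infty e_l(k_l(s))\,ds-\pi\big(\max_a|\operatorname{Im}t_a|-\max_j|\operatorname{Im}z_j|\big)_+\Big).
$$
So (3.3) converges absolutely and locally uniformly, and $g_l$ has order $e_l$.

**Poles.** The integral is holomorphic off the hyperplanes $\xi_r+\xi_s=-k$, $k\in\mathbb Z_{\ge0}$. Singularities in codimension two are removable. It is therefore enough to look at a generic point of one hyperplane in the space of $(z,\nu',h)$. There no other sum of two $\xi$'s, and no difference of two distinct ones, is an integer.

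Suppose $r\ne s$. Move the contour across the poles $\xi_r+i$ and $-\xi_r-i$, $0\le i\le k$. The new contour is not pinched. Terms with residues in two or more variables vanish because of $\sin\pi(t_a\pm t_b)$. In a term with one residue the only singular factor is $\Gamma(\xi_r+\xi_s+i)$. So the pole is at most simple.

Suppose $r=s$. Move the contour across $\xi_r+i$, $0\le i\le k$. Multiple residues vanish again. A single residue contains $\Gamma(2\xi_r+i)\sin2\pi\xi_r$, which is regular. So there is no pole.

Thus $g_l/\prod_{r<s}\Gamma(\xi_r+\xi_s)$ is holomorphic. To obtain (3.5) it remains to exclude the poles at $z_i-z_j=-h$ and $z_i+z_j=-h$ for $i<j$. For both we may take $k=0$ and $\xi_r=-\frac h2-z_i$. The polynomial $U_I$ vanishes at $t_a=\xi_r$. On the two hyperplanes it also vanishes at $t_a=-\xi_r=z_i+\frac h2$:

- If $z_j=z_i+h$, the vanishing factor is $z_i-t_a+\frac h2$ when $i<i_a$, and $z_j-t_a-\frac h2$ otherwise.
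- If $z_j=-z_i-h$, the vanishing factor is $z_j+t_a+\frac h2$.

This proves (3.5).

### 3.3 Exchange and reflection relations

Let $s_i$ exchange $z_i$ and $z_{i+1}$, let $x=z_i-z_{i+1}$, and put
$$
\sigma_iu=\frac{(x+h)\,u(s_iz)-h\,u(z)}{x}.
$$
Then $\sigma_i^2=1$, and $\sigma_i$ commutes with multiplication by symmetric functions. We show by descending induction that
$$
\sigma_ig_l=P_ig_l,\qquad\text{equivalently}\qquad g_l(z)=\frac{xP_i-h}{x-h}\,g_l(s_iz).\tag{3.8}
$$

If $i,i+1\notin I$, then $U_I$ is symmetric in $z_i,z_{i+1}$ and $j_i=j_{i+1}$. If exactly one of $i,i+1$ is in $I$, then $\sigma_iU_I=U_{s_iI}$, because $\sigma_i(z_{i+1}-t-\frac h2)=z_i-t+\frac h2$. In both cases (3.8) follows.

Let $i=i_a$ and $i+1=i_{a+1}$. Up to a factor symmetric in $z_i,z_{i+1}$ and in $t_a,t_{a+1}$, the polynomial $U_I$ equals
$$
u=(z_{i+1}-t_a-\tfrac h2)(z_i-t_{a+1}+\tfrac h2).
$$
With $\tau=t_a-t_{a+1}$ one finds
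$$
\sigma_iu=u+(x+h)(\tau+h)=\sigma_a^{(t)}u,
$$
where $\sigma_a^{(t)}$ acts on the $t$ variables. The function $\psi(\tau)(\tau+h)/\tau$ is even, and the other factors of the measure are symmetric in $t_a,t_{a+1}$. By (3.6), division by $\tau$ creates no pole. Renaming $t_a\leftrightarrow t_{a+1}$ therefore transfers $\sigma^{(t)}_a$ from $u$ to $g_{l+1}$, where it acts as $P_a$. This proves (3.8).

Next we show that, as a function of $z_N$,
$$
g_l(z)_{j_1\dots j_N}=\begin{cases}(z_N+\nu-\frac{lh}2)\times\text{even},&l<p\le j_N,\\ \text{even},&\text{otherwise}.\end{cases}\tag{3.9}
$$
If $N\notin I$, then $j_N=l$ and $U_I$ is even in $z_N$, as required.

If $N\in I$, put $t=t_M$ and $\kappa=\nu-\frac{(l+1)h}2$. Then $U_I$ is $z_N+t+\frac h2$ times a polynomial even in $z_N$ and in $t$. The product of the $\psi$'s is even in $t$. The function $b_{l+1}(t)$ is odd, except that it is $(t+\kappa)\times$odd when $l+1=p$. By induction, $b_{l+1}(t)g_{l+1}$ is $(t+\kappa)\times$odd if $l<p\le j_N$, and odd otherwise.

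The contour rule is invariant under $t\to-t$, so we may replace the integrand by its even part. This replaces $(z_N+t+\frac h2)(t+\kappa)$ by $(z_N+\kappa+\frac h2)\,t$ in the first case, and $z_N+t+\frac h2$ by $t$ in the second. This proves (3.9).

For the other end, substitute $\tilde z_j=\frac12-z_{N+1-j}$ and $\tilde t_a=\frac12-t_{M+1-a}$ at all levels. The product of the $\psi$'s and the contour rule keep their form. The kernel $\mathcal K_I$ becomes the kernel of the reversed set, up to a sign independent of $I$. The $W_l$ stay even. The function $b_l$ is odd in $\tilde t$, except that $b_{p'}$ is $(\tilde t+\bar\nu'-\frac{p'h}2)\times$odd. So (3.9) holds in $\frac12-z_1$, with $(p',\bar\nu',j_1)$ in place of $(p,\nu,j_N)$. At level $0$ we obtain
$$
g_0(\dots,-z_N)=\frac{\nu+z_NE_N}{\nu+z_N}\,g_0(\dots,z_N),\qquad
g_0(\tfrac12+w,\dots)=\frac{\bar\nu'+wE'_1}{\bar\nu'+w}\,g_0(\tfrac12-w,\dots).\tag{3.10}
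$$

### 3.4 Residues on strings

Let $R\ge1$ be the number of nonzero $\lambda_j$. For $l<R$ put $q=R-l$ and define the string
$$
\mathcal S_l(x)=\Big(x+\frac{q-1}2h,\ x+\frac{q-3}2h,\ \dots,\ x-\frac{q-1}2h\Big).
$$
For $l\ge R$ it is empty. Let $\lambda^-$ be obtained by lowering each nonzero $\lambda_j$ by one. Let $W^-$ be obtained by substituting $\mathcal S_l(x)$ for the first variables of each level $l$. Denote the corresponding integrals by $g_l^-$.

Take $h$ generic. By (3.5), near a generic point with $(z_1,\dots,z_q)=\mathcal S_l(x)$, the only singularities of $g_l$ are simple poles along $\epsilon_1=0,\dots,\epsilon_{q-1}=0$. We claim that
$$
\operatorname*{Res}_{\epsilon_1=\dots=\epsilon_{q-1}=0}g_l(z_1,\dots,z_q,y)=C_l\,\Theta_l(x)\prod_{t\in\mathcal S_{l+1}}\prod_j\varphi(t\pm y_j)\ (v_l\wedge\dots\wedge v_{R-1})\otimes g_l^-(y),\tag{3.11}
$$
$$
\Theta_l(x)=\prod_{i<j\le q}\chi(z_i+z_j)\prod_{i>l}\ \prod_{t\in\mathcal S_i}\hat b_i(t).
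$$
The constant $C_l$ depends only on $h$ and $\lambda$, and it is holomorphic and nonzero on $\mathcal U$.

The case $q=1$ is trivial, and we proceed by induction on $q$. By (3.8), the residue at $\epsilon_k=0$ is $h(P_k-1)g_l(s_kz)$. Hence the left side of (3.11) is antisymmetric in the first $q$ factors. It suffices to compute the components beginning with $(l,l+1,\dots,R-1)$. For these, $i_a=a+1$ when $a<q$.

Move the contours across the poles $z_k-\frac h2$, $k<q$. The new contours are not pinched. The variable $t_a$ has a pole at $z_k-\frac h2$ only if $k\le i_a$. Its residue there can be singular only through a factor $\Gamma(t_a-z_{k+1}-\frac h2)=\Gamma(\epsilon_k)$, which is present only if $k+1\ge i_a$. So each pole $1/\epsilon_k$ needs its own variable with $i_a\in\{k,k+1\}$. Since $1\notin I$, this forces
$$
t_k=z_k-\tfrac h2\qquad(k=1,\dots,q-1).
$$
These variables form $\mathcal S_{l+1}(x)$. The simple zeros of $\psi(t_a-t_{a+1})$ at $h$ turn $g_{l+1}$ into its own residue (3.11). Three groups of factors remain.

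*Differences of string variables.* They give a sign times a product of $\Gamma(-h)$, $\Gamma(kh)^{\pm1}$ and $\Gamma(1-kh)^{\pm1}$ with $1\le k\le q-1$. Since $q\le n$, this is holomorphic and nonzero on $\mathcal U$.

*Sums of string variables.* For $i<j\le q$ put $\zeta=z_i+z_j$. Then
$$
t_i+t_{j-1}=\zeta,\qquad t_i+z_j=\zeta-\tfrac h2,\qquad t_{j-1}+z_i=\zeta+\tfrac h2.
$$
This lists each sum $t_a+t_b$ with $a\le b$, and each sum $t_a+z_k$, exactly once. The sum $t_a+t_b$ carries a factor proportional to $\sin\pi\zeta$. It comes from $b_{l+1}$ if $a=b$, and from $\psi$ times the $\chi$ in $\Theta_{l+1}$ if $a<b$. By (3.1), $\sin\pi\zeta\,\varphi(\zeta\pm\frac h2)=\pi\chi(\zeta)$. This produces $\Theta_l$.

*A string variable and a remaining $t_b$.* As multisets,
$$
\mathcal S_l\cup\mathcal S_{l+2}=(\mathcal S_{l+1}+\tfrac h2)\cup(\mathcal S_{l+1}-\tfrac h2).
$$
Therefore (3.1) gives
$$
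\prod_{z\in\mathcal S_l\cup\mathcal S_{l+2}}\varphi(z\pm t_b)\prod_{t\in\mathcal S_{l+1}}\psi(t\pm t_b)=1.
$$

What is left is the product of the $\varphi(t\pm y_j)$ and, up to a constant sign, the integral defining $g_l^-(y)$. This proves (3.11).

*In short, for every $h\in\mathcal U$ the integrals (3.3) converge and have the pole structure (3.5). They satisfy (3.8) and (3.10), and for generic $h$ their residues on strings are given by (3.11).*

## 4 Form Factors

We now restore the scalar factors and prove the residue equation. Unless stated otherwise, $h=1/n$ and $\mathcal S_l(x)$ has length $n-l$.

### 4.1 Local operators

Fix a dominant weight of $SU(n)$, written as $\lambda_0\ge\dots\ge\lambda_{n-1}=0$, and put $\lambda^{(m)}=\lambda+(m,\dots,m)$. An operator will be labelled by a sequence $W^{(0)},W^{(1)},\dots$, where $W^{(m)}$ is a polynomial as in Section 3.1 for $\lambda^{(m)}$. The sequence is *admissible* if, for all $x$ and all $m\ge1$,
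$$
W^{(m)}\big|_{\text{first variables of each level }l\ =\ \mathcal S_l(x)}=W^{(m-1)}.\tag{4.1}
$$

The sequence $W^{(m)}=1$ is admissible for every $\lambda$. An admissible sequence stays admissible when multiplied by the eigenvalue of a local integral of motion,
$$
I_k=\sum_j\cos2\pi kz_j,\qquad k\ge1,\quad n\nmid k,
$$
because $I_k$ vanishes on $\mathcal S_0(x)$.

For further examples put $e_w(t)=(1-we^{2\pi it})(1-we^{-2\pi it})$ and write $t^{(l)}_a$ for the variables of level $l$. Modulo $1$, the set $\mathcal S_l\cup(\mathcal S_{n-l}+\frac12)$ equals both $\mathcal S_0+\frac{lh}2$ and $\mathcal S_0-\frac{lh}2$. Hence the Taylor coefficients in $w$ of
$$
\frac{\prod_ae_w(t^{(l)}_a)\prod_be_{-w}(t_b^{(n-l)})}{\prod_je_{w\exp(\pi ilh)}(z_j)}
$$
satisfy (4.1). They, and their products, are admissible whenever they obey (3.2).

### 4.2 Integral representations

Let $G$ be the Barnes function, so that $G(x+1)=\Gamma(x)G(x)$, and let $D(x)=G(\frac x2)G(\frac{x+1}2)$. Put
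$$
F(x)=\frac{G(x)G(1-x)}{G(1-h+x)G(2-h-x)},\qquad
\rho_0(z)=\frac{D(2z)D(1-2z)}{D(1-h+2z)D(2-h-2z)},
$$
$$
\rho(z)=\rho_0(z)\,\frac{G(\nu+1-ph+z)G(\nu+2-ph-z)}{G(\nu+z)G(\nu+1-z)}\,\frac{G(\nu'+1\pm z)}{G(\nu'+2-p'h\pm z)}.
$$
For $N=|\lambda|+nm$ define
$$
f_N(z)=c_N\,\Xi(z)\,g_0(z),\qquad \Xi(z)=\prod_{j=1}^N\rho(z_j)\prod_{i<j}F(z_i\pm z_j),\tag{4.2}
$$
where $g_0$ is built from $\lambda^{(m)}$ and $W^{(m)}$. For all other $N$ put $f_N=0$. We take $c_{|\lambda|}=1$ and fix the other constants below.

Appendix A shows that
$$
F(x)=s(x)F(-x)=F(1-x),\qquad \rho(-z)=k(z)\rho(z),\qquad \rho(\tfrac12+w)=\bar k'(w)\rho(\tfrac12-w).\tag{4.3}
$$
Together with (3.8) and (3.10), this gives (I), (II) and (III).

### 4.3 The annihilation pole

Let $h$ vary again in $g_0$, and put $\epsilon_n=1+z_n-z_1-h$. Then
$$
\epsilon_1+\dots+\epsilon_n=1-nh,
$$
so $\epsilon_1,\dots,\epsilon_n,u,y$ are coordinates on the space of $(z,h)$. By (3.5), the function $H=\epsilon_1\cdots\epsilon_n\,g_0$ is holomorphic near a generic point of $\epsilon_1=\dots=\epsilon_n=0$.

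Let $B(z)$ be the residue of $g_0$ at $\epsilon_1=\dots=\epsilon_{n-1}=0$ for generic $h$. If $m\ge1$, it is given by (3.11) with $R=n$ and $l=0$, so it is holomorphic at $h=1/n$. If $m=0$, it vanishes, because it is antisymmetric in $n$ factors while $v_{n-1}$ does not occur.

Now move the particle $u=z_n$ to the right end, reflect it, move it to the left end, and reflect it again. By (3.8) and (3.10),
$$
g_0(z)=\mathcal R\,g_0(z^*),\qquad z^*=(z_n+1,z_1,\dots,z_{n-1},y).
$$
The matrix $\mathcal R$ is rational and regular at our generic point. The point $z^*$ has the coordinates $(\epsilon_n,\epsilon_1,\dots,\epsilon_{n-1})$ in place of $(\epsilon_1,\dots,\epsilon_n)$.

Restrict $H$ to $\epsilon_1=\dots=\epsilon_{n-2}=0$. On the two remaining coordinate hyperplanes we then have
$$
H|_{\epsilon_{n-1}=0}=\epsilon_n\,B(z),\qquad H|_{\epsilon_n=0}=\epsilon_{n-1}\,\mathcal R\,B(z^*).
$$
These determine the constant and linear terms of $H$ in $(\epsilon_{n-1},\epsilon_n)$. At $h=1/n$ we have $\epsilon_n=-\epsilon_{n-1}$, and therefore
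$$
\operatorname*{Res}_{\epsilon_{n-2}=0}\cdots\operatorname*{Res}_{\epsilon_1=0}g_0=\frac{H}{\epsilon_{n-1}\epsilon_n}=\frac{B(z)-\mathcal R\,B(z^*)}{\epsilon_{n-1}}+O(1).\tag{4.4}
$$

It remains to multiply by $\Xi$. Appendix A shows that, for $(z_1,\dots,z_n)=\mathcal S_0(x)$,
$$
\prod_{i=1}^nF(z_i+a)\prod_{t\in\mathcal S_1}\varphi(t+a)=1,\qquad
\Theta_0(x)\prod_{i=1}^n\rho(z_i)\prod_{i<j\le n}F(z_i+z_j)=\text{const}\ne0.\tag{4.5}
$$
Moreover $F(kh)$ is finite and nonzero for $0<k<n$. For $m\ge1$, formulae (3.11), (4.1) and (4.5) give
$$
\Xi(z)B(z)=C\,\omega\otimes\Xi(y)g_0(y),
$$
where $C\neq0$ is independent of $x$ and $y$, and $g_0(y)$ belongs to $W^{(m-1)}$. Since $z^*$ begins with the string $\mathcal S_0(x+h)$, the vector $\Xi(z^*)B(z^*)$ has the same value.

By (4.3), the matrix $\Xi(z)\mathcal R\,\Xi(z^*)^{-1}$ is the product of the full matrices $\check S$, $K$ and $\bar K'$ along the path. This product is $T(u)$ with its last factor $K_n'(u)$ replaced by
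$$
\check S_{n-1}(2u+h)\cdots\check S_1(2u+(n-1)h)\bar K'_1(-u-\tfrac12).
$$
By (2.4) the two factors agree on $\omega$. With $c_N=c_{N-n}/C$, equation (4.4) becomes (IV). For $m=0$ both sides of (IV) vanish.

### 4.4 Non-vanishing

Take $W^{(m)}=1$. If $R\le n-1$, no additional polar hyperplane passes through a generic point of the string at $h=1/n$. So (3.11) remains valid at $h=1/n$, and $g_0^-\neq0$ implies $g_0\ne0$. Removing the columns of $\lambda$ one at a time leads to the constant $1$. Hence $f_{|\lambda|}\ne0$.

Suppose that $N>n$, $f_{N-n}\ne0$ and $f_N=0$. By (IV), $T(u)$ fixes a nonzero vector independent of $u$. Now $T(u)$ is a rational matrix times
$$
k(-u)k'(u)\prod_js(u\pm y_j),
$$
so this scalar would be rational in $u$. For generic $y$ it has poles at all the points $u=y_1+1,y_1+2,\dots$, which is a contradiction. For $N=n$ and $\lambda=0$, the right side of (IV) is $(1-K(u)^{-1}K'(u))_n\,\omega$, which is nonzero if $K\ne K'$.

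Finally, any finite set of the $I_k$ is algebraically independent for large $N$. So linearly independent polynomials in the $I_k$ give linearly independent solutions. We have proved the following.

**Theorem.** *Let $n\ge2$. Let $(p,\nu)$ and $(p',\nu')$ be any two boundary conditions, $\lambda$ a dominant weight, and $(W^{(m)})$ an admissible sequence.*

1. *The integrals (3.3) converge absolutely wherever their contours exist, and (4.2) defines meromorphic functions $f_N$ for all $\nu,\nu'$.*
2. *The $f_N$ satisfy (I), (II), (III) and (IV).*
3. *The quotient $f_N/(\Xi XY_0)$ is entire.*
4. *If $W^{(m)}=1$, and either $\lambda\ne0$ or $K\ne K'$, then $f_N\ne0$ for every $N=|\lambda|+nm$. In that case the solutions of weight $\lambda$ span an infinite dimensional space.*

Item 3 shows that the poles are the expected ones. In $0\le\operatorname{Re}x\le1$ the pair factor $F\chi$ has poles only at $x=h$ and $x=1-h$. If $\operatorname{Re}\nu>0$ and $\operatorname{Re}\nu'>p'h-\frac12$, there is no one-particle pole in the physical strip $0\le\operatorname{Re}z_j\le\frac12$.

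*Note 1.* Take general $(L,M)\neq(0,n)$ in [K] and put $p=L+n-M$. After a permutation of the basis, the reflection formula for $\Gamma$ shows that the matrix of [K] is (2.2) multiplied by $\varpi(-z)/\varpi(z)$, where
$$
\varpi(z)=\frac{\sin\pi(z-\nu+ph)}{\sin\pi(z-\nu+Lh)}.
$$
This function has period $1$, and its product over $\mathcal S_0(x)$ is $(-1)^{p-L}$. Replacing $\rho$ by $\rho\varpi$ therefore preserves (4.5). It multiplies both $K$ and $K'$ by $\varpi(-z)/\varpi(z)$, with $\bar K'$ changed according to (2.4). So the Theorem holds for every reflection matrix of [K].

*Note 2.* The operators $Z'_k$ of [K] commute with the particles up to
$$
\mathcal L(x)=\frac{\Gamma(1-\frac h2+x)\Gamma(\frac h2-x)}{\Gamma(1-\frac h2-x)\Gamma(\frac h2+x)}.
$$
The counterpart of a product of $r$ operators $Z'_0$ also fits our scheme. Take $\lambda=(r,0,\dots,0)$ and $W=\prod_{s=1}^r\prod_a(\cos2\pi t^{(1)}_a-\cos2\pi\theta_s)$, and multiply $\rho(z)$ by
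$$
\prod_{s=1}^r\frac{G(1-\frac h2+\theta_s\pm z)G(2-\frac h2-\theta_s\pm z)}{G(\frac h2+\theta_s\pm z)G(1+\frac h2-\theta_s\pm z)}.
$$
By (A.2), the two new factors cancel on strings up to a constant. The same proof gives (I)–(IV), with $K'(u)$ multiplied by $\prod_s\mathcal L(-u-\theta_s)\mathcal L(\theta_s-u-1)$ and $\bar K'$ changed according to (2.4).

*Note 3.* We do not claim that the admissible sequences exhaust the solutions of (I)–(IV). The components $Z'_k$ with $k>0$, and boundaries that turn particles into antiparticles, are not treated here.

## Appendix A. The Barnes function

Put $J_a(x)=G(a+x)G(a+1-x)$. Then
$$
J_a(1-x)=J_a(x),\qquad \frac{J_a(-x)}{J_a(x)}=\frac{\Gamma(a+x)}{\Gamma(a-x)}.\tag{A.1}
$$
We have $F=J_0/J_{1-h}$. The second factor of $\rho$ is $J_{\nu+1-ph}(z)/J_\nu(z)$. The third factor is even in $z$ and equals $J_{\nu'+1/2}(w)/J_{\nu'+3/2-p'h}(w)$ with $w=\frac12-z$. From $D(x+1)=\Gamma(\frac x2)D(x)$ we get $\rho_0(-z)=k_0(z)\rho_0(z)$, and clearly $\rho_0(\frac12-z)=\rho_0(z)$. These facts give (4.3).

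For $h=1/n$ and $1\le l\le n$, telescoping gives
$$
\prod_{z\in\mathcal S_0(x)}\frac{G(a+1-lh+z)}{G(a+z)}=\prod_{t\in\mathcal S_l(x)}\Gamma(a-\tfrac{lh}2+t),\tag{A.2}
$$
and the same holds with $z,t$ replaced by $-z,-t$. The case $l=1$ is the first identity of (4.5). The cases $l=p$ and $l=p'$ show that the last two factors of $\rho$ cancel the factors $\hat b_i$ in $\Theta_0$.

Since
$$
F(x)\chi(x)=\frac{G(x)G(1-x)}{G(x-h)G(1-x-h)},
$$
the left side of the second identity of (4.5) equals $\Lambda(x)\Lambda(\frac12-x)$, where
$$
\Lambda(x)=\prod_{i<j}\frac{G(z_i+z_j)}{G(z_i+z_j-h)}\prod_i\frac{D(2z_i)}{D(2z_i+1-h)},\qquad (z_1,\dots,z_n)=\mathcal S_0(x).
$$
Put $a=2z_n-2h$ and $D_k=D(a+kh)$. The first product telescopes to
$$
\prod_{k=1}^n\frac{G(a+(2k-1)h)}{G(a+kh)}.
$$
Barnes' duplication formula [Ba] states that $G(x)=e^{Q(x)}D(x)D(x+1)$ with a quadratic polynomial $Q$. So, up to the exponential of an affine function of $x$, the first product is
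$$
\frac{\prod_{k=1}^nD_{2k-1}D_{2k-1+n}}{\prod_{k=1}^{2n}D_k}=\prod_{k=1}^n\frac{D_{2k-1+n}}{D_{2k}}.
$$
This is the inverse of the second product. Thus $\Lambda$ is the exponential of an affine function, and $\Lambda(x)\Lambda(\frac12-x)$ is a nonzero constant.

## Appendix B. The crossing relation

Let $P_{1k}$ permute the factors $1$ and $k$. On $V\otimes\wedge^{n-1}V$ we have $P_{1k}P_{1j}=-P_{1j}$ for $2\le j<k$. By induction on the number of factors, on this space
$$
\Big(1-\frac{hP_{1n}}{2u+h}\Big)\cdots\Big(1-\frac{hP_{12}}{2u+(n-1)h}\Big)=1-\frac h{2u+h}\sum_{k=2}^nP_{1k}.
$$
For any $Z\in\operatorname{End}V$ we have $\sum_{k\ge2}P_{1k}Z_1\omega=(Z-\operatorname{tr}Z)_1\omega$. Put $w=-u-\frac12$. The recurrence and duplication formulae for $\Gamma$ give
$$
\prod_{k=1}^{n-1}s(2u+kh)=\frac{(-1)^{n-1}\,2u(2u+h)}{(2u+1-h)(2u+1)}\cdot\frac{\Gamma(2u)\Gamma(-2u-h)}{\Gamma(2u+1-h)\Gamma(-2u-1)},
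$$
and the last quotient equals $k_0(u)/k_0(w)$. The denominators in (2.1) contribute $(2u+1-h)/2u$. The cyclic permutation $P_{n-1}\cdots P_1$ sends $Z_1\omega$ to $(-1)^{n-1}Z_n\omega$. Hence
$$
\check S_{n-1}(2u+h)\cdots\check S_1(2u+(n-1)h)\,Z_1\omega=\frac{k_0(u)}{k_0(w)}\,\frac{(2uZ+h\operatorname{tr}Z)_n}{2u+1}\,\omega.
$$
For $Z=\bar\nu+wE$ we have $2uZ+h\operatorname{tr}Z=-(2u+1)(\nu+uE)$. Finally, (2.2) and (2.3) give
$$
\frac{\bar k(w)}{k_0(w)(\bar\nu+w)}=-\frac{k(u)}{k_0(u)(\nu+u)}.
$$
This proves (2.4).
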